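\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Singular sets for the Lane--Emden equation]{Optimal partial regularity and prescribed singular sets for stationary solutions of the Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

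\begin{abstract}
By a theorem of Pacard [Manuscripta Math.\ 1993], the singular set of a stationary solution of the supercritical Lane--Emden equation has dimension at most $n-k$, where $k=2(p+1)/(p-1)$. This bound has been lowered whenever $k$ is not an integer. We prove that it is attained for every integer $k$ once the coefficients are allowed to vary: every compact null subset of an $(n-k)$-plane is a singular set. For the cubic and quintic nonlinearities, this happens for $-\Delta_gu=u^p$ with a smooth metric $g$ arbitrarily close to the Euclidean one. For all other integers $k$, it happens for positive solutions of $-\Delta u=hu^p$ with $h$ arbitrarily close to $1$ in $C^{1,\gamma}$. None of these solutions has any higher integrability beyond the energy class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Lane--Emden equation $-\Delta u=|u|^{p-1}u$ is the basic scalar model of a supercritical variational problem. Its regularity theory has developed alongside that of harmonic maps, see \cite{FWZ,GL,P93,P94,WW}. In both theories a monotonicity formula and an $\ep$-regularity theorem bound the size of the singular set, and any further improvement depends on whether energy can concentrate.

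This paper determines whether the resulting bound is optimal at the exponents for which concentration occurs. Let $n\ge3$ and $p>\frac{n+2}{n-2}$. On an open subset of $\R^n$ consider
\begin{equation}\label{eq:LE}
-\Delta_gu=h|u|^{p-1}u+f,
\end{equation}
where the metric $g$ and the functions $h>0$ and $f$ are of class $C^1$.

\begin{definition}
A distributional solution $u\in H^1_\loc\cap L^{p+1}_\loc$ of \eqref{eq:LE} is called stationary if, for every smooth compactly supported vector field $X$,
\begin{equation}\label{eq:stat}
\int\Big(\frac{|\na u|^2}{2}\dv X-\langle\na_{\na u}X,\na u\rangle-\frac{|u|^{p+1}}{p+1}\dv(hX)-u\dv(fX)\Big)\,d\mathrm{vol}_g=0,
\end{equation}
where all operators are those of $g$. The singular set $\sing(u)$ consists of the points that have no neighborhood on which $u$ is continuous.
\end{definition}

The scaling of the energy is governed by the number
\[
k=\frac{2(p+1)}{p-1}\in(2,n).
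\]
The first assertion below is due to Pacard for positive solutions. The second, and the case of sign-changing solutions, come from the work of Wang--Wei and Fu--Wang--Zhang.

\begin{theorem}[\cite{P93,WW,FWZ}]\label{thm:known}
Let $u$ be a stationary solution of $-\Delta u=|u|^{p-1}u$.
\begin{enumerate}
\item The Hausdorff dimension of $\sing(u)$ is at most $n-k$.
\item If $k$ is not an integer, this dimension is at most $n-\lfloor k\rfloor-1$. Moreover, $u\in L^s_\loc$ for some $s>p+1$, and $\na u\in L^s_\loc$ for some $s>2$.
\end{enumerate}
\end{theorem}

Guo and Li \cite{GL} extended Pacard's theorem to equations with $C^1$ coefficients. If $k$ is an integer, then $p=\frac{k+2}{k-2}$ is the Sobolev exponent of $\R^k$. Blow-up sequences may then lose energy to a defect measure on an $(n-k)$-dimensional set \cite{WW}, as in Lin's theory for harmonic maps \cite{Lin}. In this case the quantitative stratification of Naber and Valtorta \cite{NV}, carried out for this equation in \cite{FWZ}, gives no better dimension than $n-k$. To our knowledge, it was not known whether this dimension can occur.

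The corresponding question for stationary harmonic maps asks whether the bound $n-2$ of Evans \cite{Evans} and Bethuel \cite{Bethuel} can be lowered to $n-3$. Jiang, Li and Yu \cite{JLY} recently answered it in the negative by perturbing the metric of the target. A scalar equation has no target to perturb. We show that, nevertheless, the dimension $n-k$ occurs for every integer $k$.

From now on we fix integers $n>k\ge3$ and put
\[
p=\frac{k+2}{k-2},\qquad m=n-k,\qquad \Om=\R^m\times B_1,
\]
where $B_r$ is the ball of radius $r$ about the origin of $\R^k$. We also fix a nonempty compact set $K\subset\R^m$ of Lebesgue measure zero.

The first theorem treats the quintic equation $(k=3)$ and the cubic equation $(k=4)$.

\begin{theorem}[Prescribed singular sets for smooth metrics]\label{thm:smooth}
Let $k\in\{3,4\}$, $l\in\N$ and $\eta>0$. There exist a smooth metric $g$ and a smooth function $h$ on $\overline\Om$ with
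\[
\|g-g_{\rm Eucl}\|_{C^l(\Om)}+\|h-1\|_{C^l(\Om)}<\eta,
\]
and a function $u$ which is a stationary solution in $\Om$ of both
\[
-\Delta_gu=u^p\qquad\text{and}\qquad-\Delta u=hu^p,
\]
such that $\sing(u)=K\times\{0\}$.
\end{theorem}

These solutions change sign. The second theorem provides positive solutions and covers every integer $k$. Set $\gamma_5=\frac12$, and $\gamma_k=1$ for $k\ge6$.

\begin{theorem}[Prescribed singular sets for positive solutions]\label{thm:positive}
Let $\eta>0$.
\begin{enumerate}
\item Let $k\ge5$ and $0<\gamma_0<\gamma_k$. There exist a function $h\in\bigcap_{\gamma<\gamma_k}C^{1,\gamma}(\overline\Om)$ with $\|h-1\|_{C^{1,\gamma_0}}<\eta$ and a positive stationary solution of $-\Delta u=hu^p$ in $\Om$ such that $\sing(u)=K\times\{0\}$.
\item Let $k\in\{3,4\}$ and $l\in\N$. There exist $f\in C^\infty(\overline\Om)$ with $\|f\|_{C^l}<\eta$ and a positive stationary solution of $-\Delta u=u^p+f$ in $\Om$ such that $\sing(u)=K\times\{0\}$.
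\end{enumerate}
\end{theorem}

Compact null subsets of $\R^m$ can have any Hausdorff dimension in $[0,m]$. Hence every dimension in $[0,n-k]$ occurs for singular sets. The integrability statements in Theorem \ref{thm:known}(2) fail as well, and the singularities cannot be detected by tangent functions. To state this, let
\[
a=\frac{k-2}{2},\qquad W(x)=\Big(1+\frac{|x|^2}{k(k-2)}\Big)^{-a},\qquad E_0=\int_{\R^k}|\na W|^2,
\]
so that $-\Delta W=W^p$ in $\R^k$.

\begin{theorem}[Behavior at singular points]\label{thm:behavior}
The solutions in Theorems \ref{thm:smooth} and \ref{thm:positive} are smooth outside $K\times\{0\}$, and at every $z_0\in K\times\{0\}$ the following hold.
\begin{enumerate}
\item On no neighborhood of $z_0$ is $u\in L^s$ with $s>p+1$, or $\na u\in L^s$ with $s>2$.
\item As $r\to0$, the functions $u_r=r^au(z_0+r\,\cdot)$ tend to $0$ in $L^2_\loc(\R^n)$, while
\[
|\na u_r|^2\,dz\rightharpoonup E_0\,\mathcal H^m\lfloor(\R^m\times\{0\}).
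\]
\end{enumerate}
\end{theorem}

Variable coefficients are essential to our constructions. We do not decide the question for the equation with constant coefficients, and for $k\ge5$ we do not claim that $h$ can be chosen smooth.

We now describe the proofs. Over each $y\in\R^m$ we place a copy of $W$ at a scale $\la(y)$ which vanishes to infinite order on $K$. The energy of a slice does not depend on this scale, so the total energy is locally finite. The error in the equation is then removed in one of two ways.
\begin{enumerate}
\item For $k\ge5$ we add a positive background and one Newtonian potential. The remaining error, divided by $u^p$, is small in $C^{1,\gamma}$.
\item For $k\in\{3,4\}$ we add a background with a nondegenerate saddle at height zero, and solve the equation to infinite order. We then modify $u$ until the error is divisible by $|\na u|^2u^p$. Such an error can be absorbed into the metric by an algebraic formula.
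\end{enumerate}

The use of an exponentially flat bubble scale vanishing on a null set is taken from \cite{JLY}. So is the plan of absorbing a flat error into a metric, which appears earlier in Simon's work on minimal hypersurfaces \cite{Simon}. Bubbles modulated along a submanifold were used for smooth solutions by del Pino, Musso and Pacard \cite{DMP}. Inverting the linearized operator without an orthogonality condition, at the price of growth, is a device used in \cite{KST} and \cite{JLY}. What we add is the choice of backgrounds and the division procedure, which together replace the freedom of a target metric. We obtain stationarity by strong approximation with smooth solutions, and this allows arbitrary null sets $K\subset\R^m$.

Section \ref{sec:limit} introduces the modulated bubble and reduces the theorems to uniform estimates for smooth solutions. Section \ref{sec:positive} proves these estimates for $k\ge5$. Sections \ref{sec:approx} and \ref{sec:division} treat $k\in\{3,4\}$. The main theorems are deduced in Section \ref{sec:proofs}.

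\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item Points of $\R^n$ are written $z=(y,x)\in\R^m\times\R^k$, and $\Om'=\R^m\times\overline{B_2}$.
\item We put $q=p+1$. Note that $a(p-1)=2$ and $aq=k$.
\item The error of a function $v$ is $E(v)=\Delta v+|v|^{p-1}v$.
\item $\chi:[0,\infty)\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,\infty)$.
\item $\Gamma$ is the fundamental solution of $-\Delta$ in $\R^k$, and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$.
\end{itemize}

\section{Modulated bubbles and a limiting principle}\label{sec:limit}

\subsection{The scale function}
Choose a smooth function $\psi\ge0$ on $\R^m$, bounded together with each of its derivatives, whose zero set is $K$. For $M\ge1$ and $t\in(0,1]$ define
\[
\ell(y)=M+\frac1{\psi(y)+t},\qquad \la=e^{-\ell},\qquad \rho=(|x|^2+\la^2)^{1/2},\qquad U=\la^{-a}W(x/\la).
\]
All functions constructed below depend on $(M,t)$. \emph{All constants are independent of $(M,t)$}, and ``$M$ large'' means $M\ge M_0$ with $M_0$ independent of $t$.

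For $|\alpha|\ge1$ we have $|\pa^\alpha\ell|\le C_\alpha\ell^{|\alpha|+1}$. Therefore
\begin{equation}\label{eq:lambda}
|\pa^\alpha\la|\le C_\alpha\ell^{2|\alpha|}\la,\qquad \ell^N\la^\delta\le C_{N,\delta}\,\la^{\delta/2}\le C_{N,\delta}\,e^{-M\delta/2}\quad(\delta>0).
\end{equation}

\begin{definition}
Let $\omega$ be a positive weight. We write $v=O_*(\omega)$ if for all multi-indices $\alpha,\beta$ there are $C,N$ such that
\[
|\pa_y^\alpha\pa_x^\beta v|\le C\ell^N\omega\rho^{-|\beta|}\qquad\text{on }\Om'.
\]
\end{definition}

Weights multiply under products, and $y$-derivatives preserve each class. If $v>0$ and $v=O_*(v)$, then $v^s=O_*(v^s)$ for all real $s$. From \eqref{eq:lambda} and the formula $U=\la^a\big(\la^2+\frac{|x|^2}{k(k-2)}\big)^{-a}$ we obtain
\begin{equation}\label{eq:U}
\rho=O_*(\rho),\qquad U=O_*(U),\qquad \la^a\rho^{2-k}\le U\le C\la^a\rho^{2-k}\le C\rho^{-a}.
\end{equation}
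Also $\rho|\na_xU|\le CU$, and $\rho\le3$ on $\Om'$.

We shall use two further classes of smooth functions on $\Om'$. Put $\tau=a-\frac15>0$.
\begin{itemize}
\item $v\in\cT$ if for every $\alpha$ there are $C,N$ with $|\pa_z^\alpha v|\le C\rho^{-N}$.
\item $v\in\cF$ if for every $\alpha$ and every $N$ there is $C$ with $|\pa_z^\alpha v|\le C\la^\tau\rho^N$.
\end{itemize}
Both classes are closed under differentiation. The class $\cT$ is an algebra containing $\rho^{\pm1}$ and $U$, and $\cF$ is an ideal in $\cT$. For $v\in\cF$ and any $N$, each derivative of $v$ is $o(\rho^N)$ as $M\to\infty$, uniformly in $z$ and $t$.

\subsection{Passage to the limit}

\begin{proposition}\label{prop:limit}
Fix $M$. Suppose that for each $t\in(0,1]$ the smooth function $u_t$ solves \eqref{eq:LE} on $\overline\Om$ with smooth data $(g_t,h_t,f_t)$. Assume the following, uniformly in $t$.
\begin{itemize}
\item[(i)] The data are bounded in $C^{1,\gamma}(\overline\Om)$ for some $\gamma>0$, and $g_t,h_t$ are uniformly positive.
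\item[(ii)] For each $\alpha$ there are $C,N$ with $|\pa^\alpha u_t|\le C\rho^{-N}$.
\item[(iii)] For some $\delta>0$,
\[
|u_t-U|+\rho|\na(u_t-U)|\le C(\la^\delta U+1).
\]
\end{itemize}
Then, along a sequence $t\to0$, the data converge in $C^1_\loc$, and $u_t$ converges to a stationary solution $u$ of the limiting equation. This solution has $\sing(u)=K\times\{0\}$ and all the properties in Theorem \ref{thm:behavior}.
\end{proposition}

\begin{proof}
As $t\downarrow0$, the scale $\la$ decreases to the function equal to $e^{-M-1/\psi}$ off $K$ and to $0$ on $K$. Thus $\rho$ is bounded below on compact subsets of $\overline\Om\setminus(K\times\{0\})$. By (i) and (ii), along a sequence the data converge in $C^1_\loc$, and $u_t\to u$ smoothly on these compact sets. For $y\notin K$, estimate (iii) holds for $u$ with the limiting scale.

\textbf{Step 1.} (Stationarity) By scaling, $\int_{\R^k}(U^q+\rho^{-2}U^2)\,dx\le C$. Since $U^2\le C\la^{1/2}\rho^{3/2-k}$, we also have
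\begin{equation}\label{eq:L2}
\int_{B_1}\big(U^2+|\na_yU|^2\big)\,dx\le C\ell^N\la^{1/2}\le C\la^{1/4}.
\end{equation}
Moreover, $\int_{B_1}\rho^{-2}dx\le C$ because $k\ge3$. Hence (iii) gives
\[
\int_{B_1}\big(|\na u_t|^2+|u_t|^q\big)(y,x)\,dx\le C\qquad\text{for all }y,\,t.
\]
For $y\notin K$, the functions $u_t$ and $\na u_t$ converge uniformly on $\{y\}\times\overline{B_1}$. As $K$ is null, dominated convergence in $y$ shows that $u_t\to u$ strongly in $H^1_\loc\cap L^q_\loc$. Smooth solutions satisfy \eqref{eq:stat}, and both \eqref{eq:LE} and \eqref{eq:stat} pass to the limit.

\textbf{Step 2.} (Singular set and integrability) From now on $\la$ is the limiting scale. Let $z_0=(y_0,0)$ with $y_0\in K$. Since $\psi(y)\le C|y-y_0|^2$,
\begin{equation}\label{eq:flat}
0<\la(y)\le e^{-c/|y-y_0|^2}\qquad\text{for }y\notin K.
\end{equation}
By (iii), the functions $\zeta\mapsto\la^au(y,\la\zeta)$ converge to $W$ in $C^1(\overline{B_1})$ as $y\to y_0$ with $y\notin K$. The complement of $K$ is dense, so $u$ is essentially unbounded near $z_0$. Hence $\sing(u)=K\times\{0\}$. For $y\notin K$ close to $y_0$ we also get
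\[
\int_{B_\la}|u|^s\,dx\ge c\la^{k-as},\qquad \int_{B_\la}|\na u|^s\,dx\ge c\la^{k(1-s/2)}.
\]
By \eqref{eq:flat}, no negative power of $\la$ is integrable near $y_0$. This proves Theorem \ref{thm:behavior}(1).

\textbf{Step 3.} (Blow-ups) Fix $R>0$, and let $y\notin K$ satisfy $|y-y_0|\le Rr$. By (iii) and \eqref{eq:L2}, for small $r$,
\[
\int_{B_{Rr}}u^2\,dx\le C_R(\la^{1/4}+r^k),\qquad
\int_{B_{Rr}}|\na u-(0,\na_xU)|^2\,dx\le C_R(\la^{2\delta}+\la^{1/4}+r^{k-2}).
\]
By \eqref{eq:flat}, $\la=o(r^N)$ for every $N$, uniformly in such $y$. The first estimate therefore gives $u_r\to0$ in $L^2_\loc$. The measure $|\na_xU|^2dx$ has mass $E_0$ and concentrates at the scale $\la=o(r)$. Integrating in $y$ and using the second estimate gives the stated limit of $|\na u_r|^2dz$.
\end{proof}

\section{Positive solutions for $k\ge5$}\label{sec:positive}

\begin{proposition}\label{prop:positive}
Let $k\ge5$ and let $M$ be large. There are smooth functions $u\ge c>0$ and $h$ on $\overline\Om$ such that $-\Delta u=hu^p$ and $u$ satisfies {\rm(ii)} and {\rm(iii)} of Proposition \ref{prop:limit}. Moreover, for each $0<\gamma<\gamma_k$ there are $C,c_\gamma>0$ with
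\begin{equation}\label{eq:holder}
\|h-1\|_{C^{1,\gamma}(\overline\Om)}\le Ce^{-c_\gamma M}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} (The first error) Let $V=W(x)+U$. On $\Om'$, $V$ is comparable to $1+U$, and $V=O_*(V)$. We have
\[
E(V)=\Delta_yU+F(W,U),\qquad F(s_1,s_2)=(s_1+s_2)^p-s_1^p-s_2^p.
\]
For $s_1$ in a compact subset of $(0,\infty)$ and all $i,j\ge0$,
\[
|\pa_{s_1}^i(s_2\pa_{s_2})^jF|\le C_{ij}
\begin{cases}s_2,&0<s_2\le1,\\ s_2^{p-1},&s_2\ge1.\end{cases}
\]
If $k\ge6$, then $p\le2$. If $k=5$, we use $U^{p-1}\le C\la^2\rho^{-4}$. Put $\iota=1$ if $k=5$, and $\iota=0$ otherwise. Then
\[
E(V)=O_*\big(\la^a\rho^{2-k}+\iota\la^2\rho^{-4}\big).
\]

\textbf{Step 2.} (The correction) Define, by convolution in $x$,
\[
w(y,\cdot)=\Gamma*\big(\chi(|\cdot|)E(V)(y,\cdot)\big).
\]
For $2<s<k$ one has $\Gamma*\rho^{-s}\le C\rho^{2-s}$ on $\R^k$. This applies to $s=k-2$, and to $s=4$ when $k=5$. Derivatives in $y$ commute with the convolution. Derivatives in $x$ are controlled by interior estimates on balls of radius $\rho/2$. Thus
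\begin{equation}\label{eq:w}
w=O_*\big(\rho^2U+\iota\la^2\rho^{-2}\big).
\end{equation}

Fix $0<\gamma<\gamma_k$ and let $\theta=(1-\gamma)/(k-2)\in(0,1)$. Since $U/V\le CU^\theta$,
\[
\rho^2U/V\le C\la^{(1-\gamma)/2}\rho^{1+\gamma}.
\]
If $k=5$, then also
\[
\la^2\rho^{-2}/V\le\la^2\rho^{-2}/U\le\la^{1/2}\rho\le\la^{1/2-\gamma}\rho^{1+\gamma}.
\]
As $V\ge c$, it follows that for some $\delta=\delta(\gamma)>0$,
\begin{equation}\label{eq:ratio}
w/V=O_*(\la^\delta\rho^{1+\gamma}),\qquad V^{-p}\Delta_yw=O_*(\la^\delta\rho^{1+\gamma}).
\end{equation}

\textbf{Step 3.} (The coefficient) Put $u=V+w$. For $M$ large, \eqref{eq:ratio} and \eqref{eq:lambda} give $|w|\le V/2$, so $u\ge c$. Property (ii) follows from \eqref{eq:w}, and (iii) from \eqref{eq:ratio}. On $\overline\Om$,
\[
-\Delta u=-\Delta V+E(V)-\Delta_yw=V^p-\Delta_yw.
\]
Hence $-\Delta u=hu^p$, where
\[
h=\frac{1-V^{-p}\Delta_yw}{(1+w/V)^p}=1+O_*(\la^\delta\rho^{1+\gamma}).
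\]
Note that $h$ does not depend on $\gamma$. With $A=Ce^{-M\delta/2}$ we obtain
\[
|D^j(h-1)|\le A\rho^{1+\gamma-j},\qquad j=0,1,2.
\]
For $M$ large, $\rho$ is $1$-Lipschitz. Let $z,z'\in\overline\Om$ and $d=|z-z'|$. If $d\le\rho(z)/2$, the bound for $D^2h$ along the segment gives $|Dh(z)-Dh(z')|\le CAd^\gamma$. Otherwise $\rho(z),\rho(z')\le3d$, and the bound for $Dh$ gives the same conclusion. This proves \eqref{eq:holder}.
\end{proof}

\section{Approximate solutions of infinite order}\label{sec:approx}

In this section and the next, $k\in\{3,4\}$. Thus $p\in\{5,3\}$ and $E(v)=\Delta v+v^p$.

\subsection{The linearized operator}
Let $S^\nu$ be the Fr\'echet space of smooth functions $G$ on $\R^k$ such that $G(-\zeta)=G(\zeta)$ and $|\pa^\beta G|\le C_\beta\langle\zeta\rangle^{\nu-|\beta|}$ for all $\beta$. Put
\[
L=\Delta+pW^{p-1},\qquad Z=aW+\zeta\cdot\na W.
\]
Note that $W^{p-1}\in S^{-4}$. We use the nondegeneracy of $W$ \cite{BE,Rey}: the kernel of $L$ in $\dot H^1(\R^k)$ is spanned by $Z,\pa_1W,\dots,\pa_kW$.

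\begin{lemma}\label{lem:inverse}
For every non-integer $\nu>0$, the operator $L:S^\nu\to S^{\nu-2}$ has a continuous linear right inverse $T_\nu$.
\end{lemma}

\begin{proof}
We first note that $\Delta:S^\mu\to S^{\mu-2}$ has a continuous right inverse for every non-integer $\mu\ge-\frac12$. If $\mu<0$, take $G\mapsto-\Gamma*G$. If $\mu>0$, subtract from $\Gamma(\zeta-\zeta')$, for $|\zeta'|>1$, its Taylor polynomial in $\zeta$ of degree $\lfloor\mu\rfloor$ at the origin. This polynomial is harmonic. Splitting the integral at $|\zeta'|=2\langle\zeta\rangle$ gives the bound $C\langle\zeta\rangle^\mu$, and scaled interior estimates bound the derivatives. Both operators preserve evenness.

Let $G\in S^{\nu-2}$. If $F\in S^\nu$ solves $\Delta F=G$, then $G-LF=-pW^{p-1}F\in S^{\nu-4}$. We repeat this until the remainder lies in $S^{-5/2}$, and then once more with $\mu=-\frac12$. Thus it suffices to solve $LF=G$ in $S^0\subset S^\nu$ for $G\in S^{-4}$.

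The constant function $1$ lies in $S^0$, and
\[
\int_{\R^k}(L1)Z=\int_{\R^k}pW^{p-1}Z=-\int_{\R^k}\Delta Z\ne0,
\]
because $Z$ is asymptotic to a nonzero multiple of $|\zeta|^{2-k}$. After subtracting a multiple of $L1$, we may therefore assume that $\int GZ=0$. Since $G$ is even, it is also orthogonal to each $\pa_iW$.

Now $G\in L^{2k/(k+2)}\subset\dot H^{-1}$, and $L:\dot H^1\to\dot H^{-1}$ is a symmetric compact perturbation of $\Delta$. Hence $LF=G$ has a unique solution orthogonal to the kernel, and this solution is even. It lies in $L^q$, so it is bounded by local elliptic estimates. Scaled interior estimates on balls of radius $\langle\zeta\rangle/2$ then give $F\in S^0$. Every step is linear and continuous in $G$.
\end{proof}

\subsection{The iteration}

\begin{proposition}\label{prop:approx}
Let $b\in C^\infty(\overline{B_2})$ be an even function of $x$ with $b(0)=0$. There is $u\in\cT$ such that $E(u)-E(b)\in\cF$ and
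\begin{equation}\label{eq:close}
|u-b-U|+\rho|\na(u-b-U)|\le C\la^\tau\rho^{4-k}\le C\la^{1/10}(U+\rho^2).
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
\sigma=a-\tfrac1{10},\qquad \mu_j=2-k+\tfrac1{10}+\tfrac j2\quad(j\ge0).
\]
Since $k\le4$, each $\mu_j+2$ is positive, and none is an integer.

\textbf{Step 1.} (Finite order) We construct functions $u_0=b+U$ and $u_{j+1}=u_j+w_j$, all even in $x$, such that
\begin{equation}\label{eq:induction}
R_j:=E(u_j)-E(b)=O_*(\la^\sigma\rho^{\mu_j}),\qquad w_j=O_*(\la^\sigma\rho^{\mu_j+2}).
\end{equation}
We have $b=O_*(\rho^2)$. By \eqref{eq:U}, $U$ is both $O_*(\la^\sigma\rho^{\mu_0})$ and $O_*(\rho^{-a})$. Now
\[
R_0=\Delta_yU+U\sum_{i=1}^{p-1}\binom piU^{i-1}b^{p-i}.
\]
The sum is $O_*(\rho^{2-a(p-2)})=O_*(\rho^a)$, so $R_0$ satisfies \eqref{eq:induction}.

Given $R_j$, define
\[
G(y,\zeta)=\la^{-\sigma-\mu_j}\chi(\la|\zeta|)R_j(y,\la\zeta).
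\]
For $x=\la\zeta$ we have $\rho=\la\langle\zeta\rangle$, and the $y$-derivative at fixed $\zeta$ is $\pa_y-(\pa_y\ell)\,x\cdot\na_x$. Hence each $S^{\mu_j}$-seminorm of each $\pa_y^\alpha G(y,\cdot)$ is bounded by $C\ell^N$. By Lemma \ref{lem:inverse}, the function
\[
w_j(y,x)=-\la^{\sigma+\mu_j+2}\,(T_{\mu_j+2}G)(y,x/\la)
\]
satisfies \eqref{eq:induction}, and $(\Delta_x+pU^{p-1})w_j=-\chi(|x|)R_j$. Therefore
\[
R_{j+1}=(1-\chi(|x|))R_j+\Delta_yw_j+\big[(u_j+w_j)^p-u_j^p-pU^{p-1}w_j\big].
\]
The first term is supported where $1\le\rho\le3$, so the first two terms are $O_*(\la^\sigma\rho^{\mu_j+2})$. The bracket is $w_j$ times a polynomial in $U$, $u_j-U$ and $w_j$, of degree at most $p-2$ in $U$. Since $u_j-U$ and $w_j$ are $O_*(1)$, the bracket is
\[
O_*(\la^\sigma\rho^{\mu_j+2-a(p-2)})=O_*(\la^\sigma\rho^{\mu_j+a}).
\]
As $a\ge\frac12$, this closes the induction.

\textbf{Step 2.} (Summation) We have $\ell^N\la^\sigma\le C_N\la^\tau$, and $\chi(\rho/\ep)=O_*(1)$ uniformly in $\ep\in(0,1)$. Put $\ep_0=\frac12$. For $j\ge1$ we can choose $\ep_j\le\frac12$, independent of $(M,t)$, so small that
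\[
\big|\pa_y^\alpha\pa_x^\beta\big(\chi(\rho/\ep_j)w_j\big)\big|\le2^{-j}\la^\tau\rho^{\mu_{j-1}+2-|\beta|}\qquad\text{for }|\alpha|+|\beta|\le j.
\]
Let $u=u_0+\sum_{j\ge0}\chi(\rho/\ep_j)w_j$. Since $1-\chi(\rho/\ep_j)$ vanishes for $\rho\le\ep_j$, we get for all $J,\alpha,\beta$
\begin{equation}\label{eq:tail}
|\pa_y^\alpha\pa_x^\beta(u-u_J)|\le C_{J,\alpha,\beta}\,\la^\tau\rho^{\mu_J+2-|\beta|}.
\end{equation}
The derivatives of order $l$ of $u$ and $u_J$ are bounded by $C\rho^{2-k-l}$. In particular $u\in\cT$. Together with \eqref{eq:induction} and \eqref{eq:tail}, this shows that the derivatives of order $l$ of
\[
E(u)-E(b)=R_J+\Delta(u-u_J)+(u^p-u_J^p)
\]
are bounded by $C_{J,l}\la^\tau\rho^{\mu_J-2-l}$. As $J$ is arbitrary, $E(u)-E(b)\in\cF$.

The first inequality in \eqref{eq:close} follows from \eqref{eq:tail} with $J=0$. For the second, if $\rho\le\la^{1/5}$, then
\[
\la^\tau\rho^{4-k}\le\la^{-1/5}\rho^2U\le\la^{1/5}U.
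\]
If $\rho\ge\la^{1/5}$, then $\la^\tau\rho^{4-k}\le\la^{(3a-1)/5}\rho^2\le\la^{1/10}\rho^2$.
\end{proof}

\subsection{A nondegenerate background}
We now choose $b$ so that $u$ and $\na u$ never vanish at the same point.

\begin{lemma}\label{lem:background}
There is an even solution $b\in C^\infty(\overline{B_2})$ of $\Delta b+b^p=0$ with $b(0)=0$ such that, for $M$ large, the function $u$ of Proposition \ref{prop:approx} satisfies
\begin{equation}\label{eq:nondeg}
|u|+|\na u|\ge5c_0\rho^2\qquad\text{on }\Om'
\end{equation}
for some $c_0>0$.
\end{lemma}

\begin{proof}
Let $Q=x_1^2+\dots+x_{k-1}^2-(k-1)x_k^2$. It is harmonic, and $|\na Q|\ge2|x|$. Let $\mathcal G$ be the Dirichlet Green operator of $-\Delta$ on $B_3$. For small $\ep>0$, the contraction principle in the even functions of $C^{2,1/2}(\overline{B_3})$ solves
\[
b=\ep Q+\mathcal G(b^p)-\mathcal G(b^p)(0),\qquad \|b-\ep Q\|_{C^2}\le C\ep^p.
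\]
Then $b$ is a smooth solution in $B_3$, and $b-\ep Q$ vanishes at the origin together with its gradient.

Put $v=U+\ep Q$. Since $U$ is radially decreasing in $x$,
\[
2v-x\cdot\na_xv=2U-x\cdot\na_xU\ge2U.
\]
Moreover, $2\ep|x|\rho\le\rho|\na_xv|+\rho|\na_xU|\le\rho|\na_xv|+CU$. Hence
\[
U+\ep|x|\rho\le C\big(|v|+\rho|\na_xv|\big),
\]
with $C$ independent of $\ep$. Replacing $v$ by $U+b$ changes the right side by at most $C\ep^p|x|\rho$. We fix $\ep$ so small that this term is absorbed by the left side. Considering the cases $|x|\ge\la$ and $|x|\le\la$ separately, we see that
\begin{equation}\label{eq:rho}
\rho^2\le C(U+|x|^2).
\end{equation}
Thus $|U+b|+\rho|\na_x(U+b)|\ge c(U+\rho^2)$. By \eqref{eq:close}, the same bound with $c/2$ holds for $u$ when $M$ is large. Since $\rho\le3$, this gives \eqref{eq:nondeg}.
\end{proof}

\section{Division lemma and construction of the metric}\label{sec:division}

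\subsection{A division lemma}
Given $\xi=(\xi_1,\dots,\xi_d)$ with entries in $\cT$, set
\[
\cI^j=\Big\{\sum_{|\beta|=j}e_\beta\,\xi^\beta:\ e_\beta\in\cF\Big\},\qquad \cI^\infty=\bigcap_{j\ge0}\cI^j.
\]
These are decreasing ideals of $\cT$ with $\cI^0=\cF$, and differentiation maps $\cI^{j+1}$ into $\cI^j$. For $|\beta|=j\ge3$, the function $\xi^\beta/|\xi|^2$ on $\R^d$ is of class $C^{j-3}$, with derivatives of polynomial growth. Consequently
\begin{equation}\label{eq:divide}
\cI^\infty\subset|\xi|^2\cF.
\end{equation}

\begin{lemma}\label{lem:division}
Let $u\in\cT$ satisfy $E(u)\in\cF$. Suppose that, for some $c,c_0,N>0$,
\[
|D\xi|\ge c\rho^N\qquad\text{on }\{|\xi|\le2c_0\rho^2\}.
\]
Then there is $w\in\cI^2$, supported in $\{|\xi|\le c_0\rho^2\}$, such that $E(u+w)\in\cI^\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} (Finite order) Let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$ on $\R^d$. For a symmetric matrix $H\ne0$, the map $P\mapsto H:D^2P$ sends $\mathcal P_{j+2}$ onto $\mathcal P_j$. Indeed, its adjoint for the inner product $(P,P')\mapsto P(\pa)P'$ is multiplication by a nonzero quadratic form, which is injective. The right inverse of least norm is smooth in $H\ne0$ and homogeneous of degree $-1$.

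We apply this with $H=D\xi\,(D\xi)^T$. Let $\theta=\chi\big(2|\xi|/(c_0\rho^2)\big)\in\cT$. Near the support of $\theta$ we have $|H|\ge c\rho^{2N}$. Also $(1-\theta)/|\xi|^2\in\cT$, so $(1-\theta)\cF\subset\cI^\infty$.

Put $v_0=u$, and suppose that $E(v_j)=\sum_{|\beta|=j}e_\beta\xi^\beta\in\cI^j$. The right inverse gives polynomials $P(z,\cdot)\in\mathcal P_{j+2}$ with
\[
H(z):D^2_sP(z,s)=-\theta(z)\sum_{|\beta|=j}e_\beta(z)s^\beta,\qquad s\in\R^d.
\]
The coefficients of $P$ lie in $\cF$ and vanish outside the support of $\theta$. Let $w_j(z)=P(z,\xi(z))\in\cI^{j+2}$ and $v_{j+1}=v_j+w_j$. By the chain rule, $\Delta w_j+\theta E(v_j)\in\cI^{j+1}$. Moreover, $v_{j+1}^p-v_j^p\in\cI^{j+2}$. Hence $E(v_{j+1})\in\cI^{j+1}$.

\textbf{Step 2.} (Summation) Write $w_j=\sum_{|\beta|=j+2}e_{j,\beta}\xi^\beta$. The $C^l$ norm of $s\mapsto\chi(|s|/\ep)s^{\beta'}$ is $O(\ep^{|\beta'|-l})$. Put $\ep_0=1$. For $j\ge1$ we can therefore choose $\ep_j\le1$, independent of $(M,t)$, so that
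\[
\sum_{|\beta|=j+2}\ \sum_{\substack{\beta'\le\beta\\|\beta'|\ge j/2}}\big|\pa^\alpha\big(e_{j,\beta}\,\chi(|\xi|/\ep_j)\,\xi^{\beta'}\big)\big|\le2^{-j}\la^\tau\rho^i\qquad\text{for }0\le|\alpha|,i\le j/4.
\]
Set $w=\sum_j\chi(|\xi|/\ep_j)w_j$. Given $J$, the sum of the terms with $j\ge2J$ lies in $\cI^J$, as one sees by factoring out monomials of degree $J$. Each function $(1-\chi(|\xi|/\ep_j))w_j$ lies in $\cI^\infty$. It follows that $w\in\cI^2$ and $u+w-v_J\in\cI^{J+2}$ for every $J$. Hence $E(u+w)\in\cI^J$ for every $J$.
\end{proof}

\subsection{Exact solutions}

\begin{proposition}\label{prop:exact}
Let $u$ be as in Lemma \ref{lem:background}, and let $M$ be large. There are functions $v,h$ and a metric $g$ on $\Om'$ such that $v-u$, $h-1$ and the entries of $g-g_{\rm Eucl}$ lie in $\cF$, and
\[
-\Delta v=hv^p,\qquad-\Delta_gv=v^p.
\]
\end{proposition}

\begin{proof}
Since $E(b)=0$, we have $E(u)\in\cF$.

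\textbf{Step 1.} (The nodal set) By \eqref{eq:nondeg}, Lemma \ref{lem:division} applies with $\xi=u$. It gives $w_1\in u^2\cF$, supported in $\{|u|\le c_0\rho^2\}$, with $E(u+w_1)\in u^p\cF$. Write $v_1=u+w_1=(1+F_1)u$ with $F_1\in\cF$. For $M$ large, $(1+F_1)^{-1}\in\cT$, and so
\begin{equation}\label{eq:nodal}
E(v_1)\in v_1^p\,\cF.
\end{equation}

\textbf{Step 2.} (The critical set) On $\{|\na u|\le2c_0\rho^2\}$ we have $|u|\ge3c_0\rho^2$. For $M$ large, it follows that on this set
\[
\sqrt n\,|D^2u|\ge|\Delta u|\ge|u|^p-|E(u)|\ge c\rho^{2p}.
\]
So Lemma \ref{lem:division} also applies with $\xi=\na u$. It gives $w_2\in\cI^2$, supported in $\{|\na u|\le c_0\rho^2\}$. Put $v_2=u+w_2$. Since $\na w_2$ has entries in $\cI^1$, we have $\na v_2=(I+F_2)\na u$ for a matrix $F_2$ with entries in $\cF$. For $M$ large, $(I+F_2)^{-1}$ has entries in $\cT$. Thus $\na u$ and $\na v_2$ define the same ideals $\cI^j$, and \eqref{eq:divide} yields
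\begin{equation}\label{eq:critical}
E(v_2)\in|\na v_2|^2\cF.
\end{equation}

\textbf{Step 3.} (The coefficient) Let $v=u+w_1+w_2$. By \eqref{eq:nondeg}, the relatively open sets
\[
O_1=\{|\na u|>2c_0\rho^2\},\qquad O_2=\{|u|>2c_0\rho^2\}
\]
cover $\Om'$. For $M$ large, we have $v=v_1$ and $|\na v|\ge c_0\rho^2$ on $O_1$. Likewise $v=v_2$ and $|v|\ge c_0\rho^2$ on $O_2$. By \eqref{eq:nodal} and \eqref{eq:critical}, on each $O_i$ we can write
\[
E(v)=e\,|\na v|^2v^p,
\]
where $e$ is smooth and obeys the estimates defining $\cF$. The two definitions of $e$ agree on $O_1\cap O_2$, because $|\na v|^2v^p\ne0$ there. Hence $e\in\cF$, and $-\Delta v=hv^p$ with $h=1-e|\na v|^2$.

\textbf{Step 4.} (The metric) The function $\Phi(s)=\big((1-s)^{\frac{n-2}{n-1}}-1\big)/s$ is smooth near $s=0$. For $M$ large define
\[
A=I+e\,\Phi(e|\na v|^2)\,\big(|\na v|^2I-\na v\otimes\na v\big).
\]
The entries of $A-I$ lie in $\cF$. We have $A\na v=\na v$, and $A$ acts on $(\na v)^\perp$ as multiplication by $h^{(n-2)/(n-1)}$. Thus $\det A=h^{n-2}$. This also holds where $\na v=0$, since there $A=I$ and $h=1$.

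Put $g=hA^{-1}$. Then $\sqrt{\det g}=h$ and $\sqrt{\det g}\,g^{-1}=A$. Therefore
\[
\Delta_gv=h^{-1}\dv(A\na v)=h^{-1}\Delta v=-v^p.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:smooth}}
Let $(v,h,g)$ be given by Proposition \ref{prop:exact}. By the definition of $\cF$, for every $j$,
\[
\|g-g_{\rm Eucl}\|_{C^j}+\|h-1\|_{C^j}\le C_je^{-\tau M},
\]
uniformly in $t$. Fix $M$ so large that the right side is less than $\eta$ for $j=l$. We have $v\in\cT$. By \eqref{eq:close} and $v-u\in\cF$,
\[
|v-U|+\rho|\na(v-U)|\le C.
\]
Thus Proposition \ref{prop:limit} applies to both sets of data, $(g,1,0)$ and $(g_{\rm Eucl},h,0)$. We pass to the limit along a common sequence $t\to0$. The limiting data satisfy the same $C^j$ bounds, so they are smooth. This proves the theorem.\qed

\subsection{Proofs of Theorems \ref{thm:positive} and \ref{thm:behavior}}
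Let $k\ge5$. Choose $M$ so large that the right side of \eqref{eq:holder} is less than $\eta$ for $\gamma=\gamma_0$. Apply Proposition \ref{prop:limit} to the solutions of Proposition \ref{prop:positive}. The bound $u\ge c$ and all the estimates \eqref{eq:holder} pass to the limit. This proves Theorem \ref{thm:positive}(1).

Let $k\in\{3,4\}$. Apply Proposition \ref{prop:approx} with $b=\ep|x|^2$, where $\ep>0$ is so small that $\|E(b)\|_{C^l(B_1)}<\eta/2$. Put $f=-E(u)$, so that $-\Delta u=u^p+f$. Since $f+E(b)\in\cF$, all derivatives of $f$ are bounded uniformly in $t$, and $\|f\|_{C^l(\Om)}\le3\eta/4$ for $M$ large. By \eqref{eq:close} and \eqref{eq:rho}, we also have $u\ge c(U+\rho^2)$ for $M$ large. Proposition \ref{prop:limit} applies as before, and the limit is positive outside $K\times\{0\}$. This proves Theorem \ref{thm:positive}(2).

All the solutions above were obtained from Proposition \ref{prop:limit}, so Theorem \ref{thm:behavior} holds for them.\qed

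\begin{remark}
{\rm For $k\ge5$ and $n\ge k+2$, the coefficient $h$ can also be moved into a metric. Apply Theorem \ref{thm:positive}(1) in dimension $n-1$, add a variable $s$, and put $g=h\,g_{\rm Eucl}+h^{3-n}ds^2$. Then $\Delta_g=h^{-1}\Delta$ on functions independent of $s$. The smooth approximations show, as in Step 1 of Proposition \ref{prop:limit}, that $u$ is a positive stationary solution of $-\Delta_gu=u^p$ for this $C^{1,\gamma}$ metric. Its singular set is $K\times\{0\}\times\R$, which has dimension $n-k$ for a suitable null set $K\subset\R^{n-k-1}$.}
\end{remark}

\end{document}
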